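\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\begin{document}

\title{Sharp moment conditions for multiplicative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of random variables is multiplicative if every product of distinct terms has mean zero. We determine how much integrability can replace uniform boundedness in the classical limit theorems for such sequences. For a prescribed symmetric marginal law, square summable series always converge almost surely if and only if the fourth moment is finite. Khintchine's inequality in $L^p$, $p>2$, requires exactly a finite moment of even order at least $p$, and the central limit theorem requires exactly the finiteness of all moments. We also show that the threshold for the self-normalized law of the iterated logarithm is the tail $\exp(-ct^2\log\log t)$. In particular, this law fails for a multiplicative sequence of standard Gaussian variables.
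\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}
A finite or infinite sequence $X=(X_n)$ of real random variables is a \emph{multiplicative system} if for every finite nonempty set $A$ of indices the product $X_A:=\prod_{n\in A}X_n$ is integrable and
\begin{equation}\label{eq:mult}
\EE X_A=0.
\end{equation}
This notion is due to Alexits \cite{Al}. It covers bounded martingale differences in any order, as well as sufficiently lacunary trigonometric sequences. Uniformly bounded multiplicative systems obey the main limit theorems for independent variables. The problem studied here is to find the weakest integrability assumptions under which this remains true.

Throughout, $\nu$ is a symmetric probability measure on $\RR$ with variance one, and $\calM(\nu)$ is the class of all infinite multiplicative systems whose terms have law $\nu$. We put
\[
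\mu_k:=\int|x|^k\,d\nu(x),\qquad
\psi(t):=-\log\nu(\{x:|x|>t\}),\qquad
S_n:=\sum_{j\le n}X_j,\qquad V_n:=\sum_{j\le n}X_j^2 .
\]
We call $X$ a \emph{convergence system} if $\sum_n a_nX_n$ converges almost surely for every $a\in\ell^2$.

Our first theorem gives necessary and sufficient conditions for three classical properties.

\begin{theorem}\label{thm:main}
Let $\nu$ be a symmetric probability measure on $\RR$ with variance one.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $X\in\calM(\nu)$ is a convergence system if and only if $\mu_4<\infty$. If $\mu_4=\infty$, then some $X\in\calM(\nu)$ has the following property: for every positive sequence $w_n=o(\log^2n)$ there are coefficients with $\sum_n a_n^2w_n<\infty$ such that $\sum_na_nX_n$ diverges almost surely.
\item Let $p\in(2,\infty)$ and let $k$ be the least even integer with $k\ge p$. Every $X\in\calM(\nu)$ satisfies, with some constant $C$ and for all finitely supported $a$, the inequality
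\begin{equation}\label{eq:kh}
\Big\|\sum_na_nX_n\Big\|_{L^p}\le C\|a\|_{\ell^2}
\end{equation}
if and only if $\mu_k<\infty$.
\item The sums $S_n/\sqrt n$ converge in law to the standard Gaussian for every $X\in\calM(\nu)$ with $V_n/n\to1$ almost surely if and only if $\mu_k<\infty$ for all $k$.
\end{enumerate}
\end{theorem}

Let us place Theorem \ref{thm:main} in context.

\begin{enumerate}[label=\arabic*.]
\item Alexits and Sharma \cite{AS} proved that uniformly bounded multiplicative systems are convergence systems, see also Preston \cite{Pr}. The work of R\'ev\'esz \cite{Re}, Gaposhkin \cite{G67} and Koml\'os \cite{Ko} showed that bounded fourth moments are enough. By part (i) this hypothesis cannot be weakened even for a single symmetric law. Without it, all the relations \eqref{eq:mult} together give no better Weyl multiplier than the Rademacher--Menshov factor $\log^2n$, which follows from orthogonality alone.

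\item For even $p$, inequality \eqref{eq:kh} goes back to Gaposhkin \cite{G72}. Its square function form was proved by Pisier \cite{Pi} for $p$-orthogonal sums, and by Gressman, Pierce, Roos and Yung \cite{GPRY} for Type IV superorthogonal families. If $p>2$ is not an even integer, we may apply part (ii) to a law with $\mu_p<\infty$ and $\mu_k=\infty$. By Minkowski's inequality it follows that
\[
\Big\|\sum_nf_n\Big\|_{L^p}\le C_p\Big\|\Big(\sum_nf_n^2\Big)^{1/2}\Big\|_{L^p}
\]
is false, even for families which are superorthogonal in this sense at all orders simultaneously.

\item As we recall it, the summary of \cite{G72} asserts almost sure and $L^p$ convergence for multiplicative systems bounded in $L^p$ for an arbitrary $p>2$. We have not been able to consult the full text of that paper. Without further hypotheses, such an assertion fails for almost sure convergence when $2<p<4$, and for $L^p$ convergence whenever $p$ is not even.

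\item For uniformly bounded systems the central limit theorem in (iii) follows from the product method in the form given by McLeish \cite{Mc}; see Fukuyama \cite{Fu} for functional versions and further references. The sufficiency in (iii) is a routine use of the method of moments. What is new in Theorem \ref{thm:main}, to our knowledge, is the necessity of each of the three conditions.

\item All three necessity statements come from Proposition \ref{prop:corr}. Mixed moments of order at least $k$ can be cancelled on an event of small probability as soon as $\mu_k=\infty$. Cancelling moments on an additional piece of the probability space is a classical device in the theory of orthogonal series, and Karagulyan \cite{Ka} used it for bounded multiplicative systems. Here the variables take very large values on that piece, which allows it to be small.
\end{enumerate}

Our second theorem concerns the law of the iterated logarithm. Define
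\begin{equation}\label{eq:theta}
\Theta(X):=\limsup_{n\to\infty}\frac{|S_n|}{\sqrt{(n+V_n)\log\log n}}.
\end{equation}

\begin{theorem}\label{thm:lil}
Let $\nu$ be a symmetric probability measure on $\RR$ with variance one.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\liminf_{t\to\infty}\psi(t)/(t^2\log\log t)>0$, then there is $C_\nu<\infty$ such that $\Theta(X)\le C_\nu$ almost surely for every $X\in\calM(\nu)$.
\item If $\lim_{t\to\infty}\psi(t)/(t^2\log\log t)=0$, then there is $X\in\calM(\nu)$ with $\Theta(X)=\infty$ almost surely. This applies in particular to the standard Gaussian law.
\end{enumerate}
\end{theorem}

For uniformly bounded multiplicative systems, an upper bound of iterated logarithm type follows from the exponential estimate of Azuma \cite{Az}. Sharper forms under further orthogonality assumptions can be found in \cite{G69,Fu}. The term $V_n$ in \eqref{eq:theta} rules out examples in which $S_n$ is large merely because many summands are large at the same time. Indeed, for conditionally symmetric martingale differences $\Theta(X)$ is finite for every marginal law, see \cite{DKL}. Theorem \ref{thm:lil} therefore locates the point at which multiplicative systems stop behaving like these martingales.

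Part (ii) cannot be reached by Proposition \ref{prop:corr}, since all moments of $\nu$ may be finite. We instead run a noise process on the discrete cube, started from a signed density, and stop it at a nearly linear boundary. The stopped measure turns out to be positive up to a very small error.

Two cases are not covered by our results. The counterexamples use the symmetry of $\nu$, and we make no claim of necessity for a prescribed asymmetric law. Theorem \ref{thm:lil} also says nothing about irregular tails, for which $\psi(t)/(t^2\log\log t)$ has lower limit zero and positive upper limit.

Section \ref{sec:tools} contains the notation, the known inequalities that we use, and a lemma for prescribing marginal laws. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:lil} in Section \ref{sec:lil}.

\section{Notation and basic tools}\label{sec:tools}

\subsection{Basic notation}
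We write $[N]:=\{1,\dots,N\}$, and $A\lesssim B$ means $A\le CB$ with a constant depending at most on $\nu$ and on fixed exponents. A law $Q$ on $\{-1,1\}^N$ is called \emph{even} if it is invariant under $\eps\mapsto-\eps$. For $A\subseteq[N]$ we put $\widehat Q(A):=\int\eps_A\,dQ(\eps)$.

Let $q(v):=\inf\{t\ge0:\nu([-t,t])\ge v\}$ for $v\in(0,1)$. If $U$ is uniform on $(0,1)$, then $q(U)$ has the law of $|x|$ under $\nu$, and for $t\ge0$ we have
\begin{equation}\label{eq:quant}
q(v)>t\quad\Longleftrightarrow\quad v>1-e^{-\psi(t)}.
\end{equation}
For $u\in(0,1]$ set $m(u):=\EE q(uU)$. As $u$ increases to $1$, the number $m(u)$ increases to $\mu_1>0$ and $\EE q(uU)^2$ increases to $1$.

Our examples will be concatenations of independent finite blocks. If each block is a multiplicative system, then so is the concatenation, because $X_A$ is a product of independent integrable factors of mean zero.

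\subsection{Known inequalities}
Let $\xi_1,\dots,\xi_N$ be independent variables with values in $[-1,1]$, and let $\sigma$ be their arithmetic mean. Hoeffding's inequalities \cite{Ho} state that for $\lambda\ge0$
\begin{equation}\label{eq:hoef}
\EE e^{\pm N\lambda(\sigma-\EE\sigma)}\le e^{N\lambda^2/2},
\qquad
\PP\big(\pm(\sigma-\EE\sigma)\ge\lambda\big)\le e^{-N\lambda^2/2}.
\end{equation}

\begin{lemma}\label{lem:max}
Let $k\ge4$ be even and $\mu_k<\infty$. Then for every $X\in\calM(\nu)$ and $a\in\ell^2$
\[
\Big\|\sup_{l\ge1}\Big|\sum_{n\le l}a_nX_n\Big|\Big\|_{L^k}\le C_k\,\mu_k^{1/k}\|a\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{GPRY}, if finitely many real functions $f_n\in L^k$ are such that every product of $k$ of them with distinct indices has mean zero, then $\|\sum f_n\|_{L^k}\le C_k'\|(\sum f_n^2)^{1/2}\|_{L^k}$. With Minkowski's inequality this gives
\[
\EE\Big|\sum_{n\in I}a_nX_n\Big|^k\le (C_k')^k\mu_k\Big(\sum_{n\in I}a_n^2\Big)^{k/2}
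\]
for every finite interval $I$. By \cite[Theorem 1]{Mo}, if $b_n\ge0$, $\alpha>1$ and $\EE|\sum_{n\in I}f_n|^k\le(\sum_{n\in I}b_n)^\alpha$ for all intervals $I\subseteq[N]$, then $\EE\max_{l\le N}|\sum_{n\le l}f_n|^k\le C_{k,\alpha}(\sum_{n\le N}b_n)^\alpha$. We apply this with $\alpha=k/2$ and let $N\to\infty$.
\end{proof}

\subsection{Prescribing the marginal law}
The next lemma turns a multiplicative system with small enough tails into one whose terms have exactly the law $\nu$.

\begin{lemma}\label{lem:lift}
Let $W=(W_1,\dots,W_N)$ be a multiplicative system taking finitely many values, and let $G$ be an event of probability $u>0$ with $m(u)>0$. Assume that $(W,\ind G)$ and $(-W,\ind G)$ have the same law, and that for all $n\in[N]$
\begin{equation}\label{eq:dom}
|W_n|\le m(u)\ \text{ on }G,\qquad\qquad
\PP(\{|W_n|>t\}\setminus G)\le e^{-\psi(t)}\ \text{ for }t\ge0 .
\end{equation}
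Let $U_1,\dots,U_N$ be independent uniform variables on $(0,1)$, independent of $(W,\ind G)$. Then, on an extension of the probability space, there is a multiplicative system $(X_1,\dots,X_N)$ with marginal laws $\nu$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item conditionally on $(W,\ind G)$, the variables $X_n$ are independent with means $W_n$;
\item on $G$ we have $|X_n|=q(uU_n)$, and $X_n=\pm q(uU_n)$ whenever $W_n=\pm m(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define the absolute values $Y_n$. On $G$ put $Y_n:=q(uU_n)$. If $u<1$, let $F_n$ be the distribution function of $|W_n|$ conditioned on $G^c$, and on $G^c$ put
\[
U_n':=(1-U_n)F_n(|W_n|-)+U_nF_n(|W_n|),\qquad Y_n:=q\big(u+(1-u)U_n'\big).
\]
Conditionally on $G^c$ the variable $U_n'$ is uniform on $(0,1)$. Hence $Y_n$ has the law of $q(U)$.

We claim that $Y_n\ge|W_n|$ almost surely on $G^c$. If $0\le t<|W_n|$, then $U_n'>F_n(t)$, so by \eqref{eq:dom}
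\[
u+(1-u)U_n'>1-(1-u)(1-F_n(t))\ge1-e^{-\psi(t)}.
\]
Thus $Y_n>t$ by \eqref{eq:quant}, which proves the claim.

Given $W$, $\ind G$ and all the $U_n$, choose independent signs $\xi_n$ with means $W_n/m(u)$ on $G$ and $W_n/Y_n$ on $G^c$, where $0/0:=0$. Put $X_n:=\xi_nY_n$. The symmetry assumption makes $X_n$ symmetric, so its law is $\nu$. Properties (a) and (b) hold by construction. Since $(W,\ind G)$ takes finitely many values, (a) shows that $X_A$ is integrable and that $\EE X_A=\EE W_A=0$ for $A\ne\emptyset$.
\end{proof}

\section{Polynomial moment conditions: Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Sufficiency}
If $\mu_4<\infty$, then Lemma \ref{lem:max}, applied to the tails of $a$, shows that the partial sums of $\sum a_nX_n$ form a Cauchy sequence almost surely. If $\mu_k<\infty$ with $k\ge p$ even, the same lemma gives \eqref{eq:kh}.

Now assume that all moments of $\nu$ are finite and that $V_n/n\to1$. Let $e_k$ and $p_k$ be the $k$-th elementary symmetric polynomial and the $k$-th power sum of $X_1/\sqrt n,\dots,X_n/\sqrt n$. The identity of formal power series
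\[
\sum_{k\ge0}e_kz^k=\exp\Big(p_1z-\frac{p_2z^2}2+\frac{p_3z^3}3-\cdots\Big)
\]
shows that $e_k=P_k(p_1,p_2,\dots)$ for a polynomial $P_k$ not depending on $n$. Moreover, $k!P_k(t,1,0,0,\dots)$ is the Hermite polynomial $h_k(t)$. Fix any $r\in[1,\infty)$. By Lemma \ref{lem:max}, $p_1$ is bounded in $L^r$ uniformly in $n$. For $j\ge2$ Minkowski's inequality gives $\|p_j\|_{L^r}\le n^{1-j/2}\mu_{jr}^{1/r}$. As $r$ is arbitrary, it follows that $p_2\to1$ and $p_j\to0$ for $j\ge3$ in every $L^r$. Since $\EE e_k=0$ by \eqref{eq:mult}, we obtain $\EE h_k(S_n/\sqrt n)\to0$ for all $k\ge1$. So all moments of $S_n/\sqrt n$ converge to the Gaussian ones, and the central limit theorem follows.

\subsection{Cancelling moments of high order}
The following proposition reduces the three necessity statements to examples of random signs with finitely many orders of vanishing moments.

\begin{proposition}\label{prop:corr}
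Let $k$ be a positive integer with $\mu_k=\infty$, and let $u\in(0,1)$ satisfy $m(u)>0$. Let $Q$ be an even law on $\{-1,1\}^N$ with $\widehat Q(A)=0$ whenever $1\le|A|<k$. Then there are a multiplicative system $(X_1,\dots,X_N)$ with marginal laws $\nu$ and an event $G$ of probability $u$ such that
\begin{equation}\label{eq:onG}
X_n=\eps_n\,q(uU_n)\quad\text{on }G,\qquad n\in[N].
\end{equation}
Here $\eps$ has conditional law $Q$ given $G$, and the $U_n$ are independent uniform variables, independent of $(\eps,\ind G)$.
\end{proposition}

\begin{proof}
Let $U$ be uniform on $(0,1)$ and $G:=\{U\le u\}$. For a large integer $R$ put $Y:=\min\{\lfloor q(U)\rfloor,R\}$. Since $\mu_k=\infty$ and $q(U)$ is bounded on $G$, for every $j\ge k$ we have
\[
\gamma_j:=\frac{u\,m(u)^j}{\EE[Y^j\ind{G^c}]}\longrightarrow0\qquad\text{as }R\to\infty.
\]
Fix $R$ so large that
\[
g(\eps):=1-\sum_{A\subseteq[N],\ |A|\ge k}\gamma_{|A|}\widehat Q(A)\,\eps_A
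\]
is nonnegative. Then $g$ is an even probability density with respect to the uniform measure on the cube.

Given $U$, let $\eps$ have law $Q$ on $G$ and density $g$ on $G^c$. Put $W:=m(u)\eps$ on $G$ and $W:=Y\eps$ on $G^c$. If $1\le|A|<k$, then both $G$ and $G^c$ contribute zero to $\EE W_A$. If $|A|=j\ge k$, then
\[
\EE W_A=u\,m(u)^j\widehat Q(A)-\EE[Y^j\ind{G^c}]\,\gamma_j\widehat Q(A)=0.
\]
Thus $W$ is multiplicative. Conditions \eqref{eq:dom} hold because $Y\le q(U)$, and Lemma \ref{lem:lift} completes the proof.
\end{proof}

In the next two subsections we fix $u\in(0,1)$ with $m:=m(u)>0$.

\subsection{Necessity in part (i)}
Assume that $\mu_4=\infty$. We need a sign-valued version of Menshov's example. Such systems were constructed by Kashin \cite{Kas}; we give a short construction, based as usual on the Hilbert matrix.

Let $M$ be even, and put
\[
H_{t,i}:=\frac1{M\sin\big(\pi(t-i+\frac12)/M\big)},\qquad t,i\in[M].
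\]
Letting $l$ run through the $M$ numbers $-\frac{M-1}2,-\frac{M-3}2,\dots,\frac{M-1}2$, we have
\[
(-1)^{t-i}H_{t,i}=\frac1M\sum_l e^{2\pi\sqrt{-1}\,l(t+1/2)/M}\,e^{-2\pi\sqrt{-1}\,li/M}.
\]
The right-hand side is a product of two unitary matrices. Hence $H$ is orthogonal, and in particular $|H_{t,i}|\le1$. Also,
\begin{equation}\label{eq:hilb}
\sum_{i\le t}H_{t,i}\ge\frac1\pi\sum_{r=0}^{t-1}\frac1{r+1/2}\ge\frac1\pi\log(2t+1).
\end{equation}

We define $N=M^2$ signs $\eps_{i,r}$, indexed by $[M]^2$ in lexicographic order, as follows.
\begin{itemize}
\item With probability $M/(2M-1)$, choose $t\in[M]$ uniformly and then choose independent signs $\eps_{i,r}$ with means $H_{t,i}$.
\item With probability $(M-1)/(2M-1)$, choose the rows $(\eps_{i,r})_{r\in[M]}$ independently and uniformly among the sign vectors with sum zero.
\end{itemize}
Finally multiply all signs by one independent symmetric sign, and let $Q$ be the resulting law. For $(i,r)\ne(i',r')$ the mean of $\eps_{i,r}\eps_{i',r'}$ equals $\ind{i=i'}/M$ in the first case and $-\ind{i=i'}/(M-1)$ in the second. These contributions cancel. As $Q$ is even, $\widehat Q(A)=0$ for $1\le|A|\le3$.

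With probability at least $1/4$ we are in the first case with $t\ge M/2$. Given such $t$, the sum of the first $tM$ signs, before the final multiplication, has variance at most $M^2$. By \eqref{eq:hilb} its mean is at least $\pi^{-1}M\log M$. By Chebyshev's inequality, with $Q$-probability at least $3/16$ some partial sum of $\eps$ has modulus at least $\pi^{-1}M\log M-2M$.

Apply Proposition \ref{prop:corr} with $k=4$. Given $G$ and $\eps$, each partial sum of $X$ has variance at most $M^2$, and its mean is $m$ times the corresponding partial sum of $\eps$. A second use of Chebyshev's inequality gives, for large $M$,
\begin{equation}\label{eq:block}
\PP\Big(\max_{l\le M^2}\Big|\sum_{n\le l}X_n\Big|\ge\frac m4\,M\log M\Big)\ge\frac u8.
\end{equation}

Let $X\in\calM(\nu)$ be the concatenation of independent such blocks with $M_j=2^j$, $j\ge1$. The indices in the $j$-th block are at most $2M_j^2$. If $w_n=o(\log^2n)$, then the maximum $w_j^*$ of $w_n$ over this block is $o(\log^2M_j)$. Choose an infinite set $\mathcal J$ with $\sum_{j\in\mathcal J}w_j^*/\log^2M_j<\infty$. Put $a_n:=(M_j\log M_j)^{-1}$ on the blocks with $j\in\mathcal J$, and $a_n:=0$ elsewhere. Then $\sum a_n^2w_n<\infty$. By \eqref{eq:block} and the Borel--Cantelli lemma, the partial sums of $\sum a_nX_n$ almost surely oscillate by at least $m/4$ on infinitely many blocks. So the series diverges almost surely. The choice $w_n=1$ shows that $X$ is not a convergence system.

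\subsection{Necessity in part (ii)}
Write $k=2r+2$, so that $r\ge1$ and $p>2r$, and assume that $\mu_k=\infty$. We use dual BCH codes, as in \cite{ABI}. Let $N$ be a power of two, let $\mathbb F$ be the field with $N$ elements, and let $\operatorname{Tr}\colon\mathbb F\to\mathbb F_2$ be the trace. Choose $c_0\in\mathbb F_2$ and $c_1,\dots,c_r\in\mathbb F$ uniformly and independently. Let $Q$ be the law of
\[
\eps_x:=(-1)^{c_0+\operatorname{Tr}(c_1x+c_2x^3+\dots+c_rx^{2r-1})},\qquad x\in\mathbb F.
\]
This law is even. Suppose that $|A|\le2r+1$ and $\widehat Q(A)\ne0$. Then $|A|$ is even and $\sum_{x\in A}x^j=0$ for all odd $j<2r$. By squaring, the same holds for all $j\in[2r]$. The Vandermonde determinant forces $A\subseteq\{0\}$, and so $A=\emptyset$.

Thus Proposition \ref{prop:corr} applies. All signs equal $1$ with $Q$-probability at least $N^{-r}/2$. By \eqref{eq:onG} and Jensen's inequality,
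\[
\EE\Big|N^{-1/2}\sum_{n\le N}X_n\Big|^p\ge\frac{u\,m^p}{2}\,N^{p/2-r},
\]
which tends to infinity with $N$. The concatenation of independent such blocks with $N=2,4,8,\dots$ violates \eqref{eq:kh} for every $C$.

\subsection{Necessity in part (iii)}
Assume that some moment of $\nu$ is infinite, and fix an even $k$ with $\mu_k=\infty$. We constrain the product of the signs of $k$ partial sums, an idea used by Bradley and Pruss \cite{BP}. For odd $M$ divide $[kM]$ into intervals $I_1,\dots,I_k$ of length $M$. Let $Q_M$ have the density
\[
1+\prod_{i=1}^k\operatorname{sgn}\Big(\sum_{n\in I_i}\eps_n\Big)
\]
with respect to the uniform measure. This law is even. A set $A$ with $1\le|A|<k$ misses some $I_i$, so $\widehat Q_M(A)=0$.

Choose odd integers $M_j$ with $(M_1+\dots+M_{j-1})/M_j\to0$. Choose also an increasing sequence $u_j\in(0,1)$ with $m(u_1)>0$ and $\sum(1-u_j)<\infty$. Let $X\in\calM(\nu)$ be the concatenation of independent blocks given by Proposition \ref{prop:corr} for $Q_{M_j}$ and $u_j$. Denote the corresponding events by $G_j$.

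Almost surely $G_j$ occurs for all large $j$. Hence for every fixed $i$ and all large $n$ we have $q(u_iU_n)\le|X_n|\le q(U_n)$, where the $U_n$ are independent and uniform. Applying the strong law of large numbers to the squares of both bounds, and letting $i\to\infty$, we get $V_n/n\to1$ almost surely.

Let $T_j$ be the sum of the $j$-th block. For independent symmetric signs $\xi_n$, independent of the $U_n$, put
\[
Z_j:=M_j^{-1/2}\sum_{n\le M_j}\xi_n\,q(u_jU_n),\qquad Z_j':=M_j^{-1/2}\sum_{n\le M_j}\xi_n .
\]
By \eqref{eq:onG} and the definition of $Q_M$,
\[
\EE\big[e^{\sqrt{-1}\,tT_j/\sqrt{M_j}}\,\big|\,G_j\big]
=\big(\EE e^{\sqrt{-1}\,tZ_j}\big)^k+\big(\EE[\operatorname{sgn}(Z_j')e^{\sqrt{-1}\,tZ_j}]\big)^k.
\]
Since $q(u_jU)\to q(U)$ in $L^2$, the pair $(Z_j,Z_j')$ converges in law to a Gaussian vector $(Z,Z')$ with standard components and correlation $\mu_1>0$. As $\PP(G_j)\to1$, the characteristic function of $T_j/\sqrt{M_j}$ converges to
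\[
e^{-kt^2/2}+\chi(t)^k,\qquad\text{where}\quad\chi(t):=\EE[\operatorname{sgn}(Z')e^{\sqrt{-1}\,tZ}].
\]
The function $\chi$ is not identically zero, since $|\chi'(0)|=\mu_1\EE|Z'|>0$. Let $n_j$ be the last index of the $j$-th block. By orthogonality, $S_{n_j}/\sqrt{n_j}-T_j/\sqrt{kM_j}\to0$ in $L^2$. Therefore $S_{n_j}/\sqrt{n_j}$ does not converge to the standard Gaussian law, and Theorem \ref{thm:main} is proved.\qed

\section{The law of the iterated logarithm: Proof of Theorem \ref{thm:lil}}\label{sec:lil}

\subsection{Proof of part (i)}
We use Riesz products, as in the bounded case, and estimate the contribution of the event on which their factors may be negative. By assumption there is $c>0$ such that
\begin{equation}\label{eq:expmom}
\int_{|x|\ge3}\exp\big(8c\,x^2\log\log|x|\big)\,d\nu(x)<\infty.
\end{equation}
Let $n$ be large, $\ell:=\log\log n$ and $s_0:=\sqrt{c\ell/n}$. For $0<|s|\le s_0$ put
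\[
E_{n,s}:=\Big\{\max_{j\le n}|sX_j|\le1/2\Big\}.
\]
If $|sx|>1/2$, then $|x|\ge n^{1/3}$ and $\log\log|x|\ge\ell/2$, so
\[
n(1+|sx|)^n\le|x|^3\exp(2ns^2x^2)\le|x|^3\exp\big(4c\,x^2\log\log|x|\big).
\]
Bounding each factor by the largest one and using \eqref{eq:expmom}, we get for large $n$, uniformly in $s$,
\[
\EE\Big[\ind{E_{n,s}^c}\prod_{j\le n}|1+sX_j|\Big]\le\int_{|sx|>1/2}n(1+|sx|)^n\,d\nu(x)\le1.
\]
By \eqref{eq:mult} the product $\prod_{j\le n}(1+sX_j)$ has mean one. Since $1+y\ge e^{y-y^2}$ for $|y|\le1/2$, we obtain $\EE[\ind{E_{n,s}}\exp(sS_n-s^2V_n)]\le2$. Hence
\begin{equation}\label{eq:cheb}
\PP\big(E_{n,s}\cap\{sS_n-s^2V_n>5\ell\}\big)\le2(\log n)^{-5}.
\end{equation}

We apply \eqref{eq:cheb} with $n=n_k:=\lceil e^{\sqrt k}\rceil$ and $s=\pm2^{-i}s_0$ for the integers $0\le i\le\ell$. For each $k$ the sum of these probabilities is $O(k^{-2})$. Moreover, $\int e^{2x^2}d\nu<\infty$, so almost surely $\max_{j\le n}X_j^2\le\log n$ for all large $n$. This implies $E_{n,s}$ and $1+V_n/n\le4^{\ell}$. Thus, almost surely, for all large $k$ and $n=n_k$,
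\[
|S_n|\le5\ell\,2^is_0^{-1}+2^{-i}s_0V_n,\qquad 0\le i\le\ell.
\]
Choosing $i$ with $4^i\le1+V_n/n<4^{i+1}$ gives
\begin{equation}\label{eq:grid}
|S_n|\le\big(5c^{-1/2}+2c^{1/2}\big)\sqrt{(n+V_n)\log\log n}.
\end{equation}

Finally, $n_{k+1}-n_k\lesssim n_kk^{-1/2}$. Lemma \ref{lem:max} with exponent $6$ yields
\[
\PP\Big(\max_{n_k\le n\le n_{k+1}}|S_n-S_{n_k}|>\sqrt{n_k}\Big)\lesssim k^{-3/2}.
\]
The denominator in \eqref{eq:theta} increases with $n$. So the Borel--Cantelli lemma and \eqref{eq:grid} give $\Theta(X)\le5c^{-1/2}+2c^{1/2}$ almost surely.

\subsection{The stopped noise process}
The next proposition is the heart of part (ii). It produces a multiplicative system which equals a small positive constant with fairly large probability, and which has subgaussian tails with a large parameter. The boundary used in the proof is modelled on the standard example of Brownian motion stopped at a line, which shows that Novikov's condition is sharp.

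\begin{proposition}\label{prop:noise}
Let $N\ge1$ and $\theta\in(0,1)$ be such that $L:=N\theta^2\ge64$. Then there is a multiplicative system $W=(W_1,\dots,W_N)$ such that each $|W_n|$ takes values in $\{\theta\}\cup\{2^j:j\ge0,\ 2^j\le2/\theta\}$, and
\begin{align}
\PP(W_1=\dots=W_N=\theta)&\ge\tfrac14e^{-4L},\label{eq:target}\\
\PP(|W_n|\ge2^j)&\le\exp(-4^jL/16),\qquad j\ge1,\quad n\in[N].\label{eq:tail}
\end{align}
\end{proposition}

\begin{proof}
Let $(\eps^j)_{j\ge0}$ be the following Markov chain on $\{-1,1\}^N$. The state $\eps^0$ is uniform, and given $\eps^j$ the coordinates of $\eps^{j+1}$ are independent with means $\eps_n^j/2$. This chain is stationary and reversible. Consequently,
\begin{equation}\label{eq:rev}
\text{for $i\le j$, given $\eps^j$, the coordinates of $\eps^i$ are independent with means }2^{i-j}\eps^j_n.
\end{equation}
Write $\sigma(\eps):=N^{-1}\sum_n\eps_n$, and define
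\[
\beta_j:=(2-2^{-j/2})\theta,\qquad D_j:=\{\eps:\sigma(\eps)<2^j\beta_j\},\qquad\tau:=\min\{j\ge0:\eps^j\in D_j\}.
\]
Note that $\theta\le\beta_j<2\theta$. Let $J$ be the least integer with $2^J\theta>1$. Then $\tau\le J$ and $2^J\le2/\theta$. Next put
\[
R_j(\eps):=\prod_{n\le N}(1+2^{-j}\theta\eps_n),\qquad\delta:=\tfrac12e^{-4L},\qquad Z:=1-\delta R_0(\eps^0).
\]
We have $0\le R_j(\eps)\le\exp(2^{-j}N\theta\sigma(\eps))$, and $\EE[R_0(\eps^0)\mid\eps^j]=R_j(\eps^j)$ by \eqref{eq:rev}.

\smallskip
\noindent\textbf{Step 1: moments.}
For nonempty $A\subseteq[N]$ the sequence $(2^j\eps^j)_A$ is a martingale in $j$, and $Z$ depends only on $\eps^0$. By optional stopping,
\begin{equation}\label{eq:mom}
\EE\big[Z\,(2^\tau\eps^\tau)_A\big]=\EE[Z\eps^0_A]=-\delta\theta^{|A|},\qquad\text{while}\quad\EE Z=1-\delta.
\end{equation}

\smallskip
\noindent\textbf{Step 2: almost positivity.}
Let $g_j(\eps):=\EE[Z\ind{\tau=j}\mid\eps^j=\eps]$. Put $r_0:=0$ and $r_j:=\exp(-4^jL/2)$ for $j\ge1$. We claim that
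\begin{equation}\label{eq:pos}
g_j\ge-r_j,\qquad 0\le j\le J.
\end{equation}
For $j=0$ this holds because $R_0\le e^L$ on $D_0$. Fix $j\ge1$, put $\lambda:=2^j\theta$, and let
\[
f(\eps):=\EE[Z\ind{\tau\ge j}\mid\eps^{j-1}=\eps].
\]
The function $f$ vanishes on $D_{j-1}$. Let $\eps\notin D_{j-1}$ and $0\le i<j-1$. By \eqref{eq:rev}, the conditional mean of $\sigma(\eps^i)$ given $\eps^{j-1}=\eps$ is at least $2^i\beta_{j-1}\ge2^i\beta_{i+1}$. Since $2^i(\beta_{i+1}-\beta_i)\ge2^{i/2}\theta/4$, inequality \eqref{eq:hoef} and $L\ge64$ give
\[
\PP(\tau<j\mid\eps^{j-1}=\eps)\le\sum_{i\ge0}\exp(-2^iL/32)\le\frac12.
\]
Using $R_0\ge0$ and $2^{1-j}N\theta\cdot2\lambda=4L$, we deduce that
\[
f(\eps)\ge\frac12-\delta R_{j-1}(\eps)\ge\frac12-\frac12\exp\big(2^{1-j}N\theta\,(\sigma(\eps)-2\lambda)\big).
\]
The right-hand side is nonnegative if $\sigma(\eps)\le2\lambda$. In the opposite case we use $2^{1-j}\theta\le\lambda$. Altogether, for every $\eps\in\{-1,1\}^N$,
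\begin{equation}\label{eq:f}
f(\eps)\ge-\exp\big(N\lambda(\sigma(\eps)-2\lambda)\big).
\end{equation}
By the Markov property, $g_j(\eps)=\ind{D_j}(\eps)\,\EE[f(\eps^{j-1})\mid\eps^j=\eps]$. For $\eps\in D_j$ the conditional mean of $\sigma(\eps^{j-1})$ is $\sigma(\eps)/2<\lambda$. Hence \eqref{eq:f}, \eqref{eq:rev} and \eqref{eq:hoef} yield
\[
g_j(\eps)\ge-\exp\big(N\lambda^2/2-N\lambda^2\big)=-r_j,
\]
which proves \eqref{eq:pos}.

\smallskip
\noindent\textbf{Step 3: the law of $W$.}
For $0\le j\le J$ let $\pi_j$ be the image under $\eps\mapsto2^j\eps$ of the measure with density $g_j+r_j$ with respect to the uniform measure on the cube. By \eqref{eq:pos} it is a positive measure on $\RR^N$. Let $\pi$ be the sum of $\pi_0,\dots,\pi_J$ and of an atom of mass $\delta$ at $(\theta,\dots,\theta)$. The constants $r_j$ do not contribute to the integral of $x_A$ when $A\ne\emptyset$. So \eqref{eq:mom} gives
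\[
\int x_A\,d\pi(x)=\delta\theta^{|A|}-\delta\theta^{|A|}=0,\qquad\pi(\RR^N)=1+\sum_{j\le J}r_j\in[1,2].
\]
Let $W$ have the law $\pi/\pi(\RR^N)$. It is multiplicative and satisfies \eqref{eq:target}. For $j\ge1$, since $Z\le1$, we have by \eqref{eq:hoef}
\[
\pi_j(\RR^N)\le\PP(\tau\ge j)+r_j\le\PP\big(\sigma(\eps^{j-1})\ge2^{j-1}\theta\big)+r_j\le2\exp(-4^jL/8).
\]
Summing this bound over the levels $j,j+1,\dots$ we get $\PP(|W_n|\ge2^j)\le4\exp(-4^jL/8)$, which implies \eqref{eq:tail}.
\end{proof}

\subsection{Proof of part (ii)}
We concatenate independent blocks of lengths $2^i$, $i\ge1$. The first finitely many blocks consist of independent variables with law $\nu$. For large $i$ we put
\[
N:=2^i,\qquad L:=\frac{\log i}8,\qquad\theta:=\sqrt{\frac LN},\qquad
\omega:=\sup_{2\le t\le N}\frac{\psi(t)}{t^2},\qquad K:=\sqrt{\frac{L}{16(1+\omega)}},
\]
suppressing the dependence on $i$. The assumption on $\psi$ gives $\omega=o(L)$, so $K\to\infty$. Also $K\theta\to0$ and $2K/\theta\le N$. Therefore, once $K\ge2$,
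\begin{equation}\label{eq:psi}
\psi(2^jK)\le4^jK^2\omega\le4^jL/16\qquad\text{whenever }j\ge0\text{ and }2^j\le2/\theta.
\end{equation}

Take $W$ from Proposition \ref{prop:noise}. Let $\zeta$ be an independent symmetric variable with values in $\{-1,0,1\}$ such that $\PP(\zeta\ne0)=e^{-4L}=i^{-1/2}$. Define
\[
W':=K\zeta W,\qquad G:=\{\zeta=0\}\cup\{W_1=\dots=W_N=\theta\}.
\]
We check the hypotheses of Lemma \ref{lem:lift} for $W'$ and $G$. The system $W'$ is multiplicative, and the symmetry assumption follows from the symmetry of $\zeta$. Since $u:=\PP(G)\to1$, for large $i$ we have $|W_n'|\le K\theta\le m(u)$ on $G$. If $0\le t<K$, then \eqref{eq:psi} gives
\[
\PP(|W_n'|>t)\le e^{-4L}\le e^{-\psi(K)}\le e^{-\psi(t)}.
\]
If $2^{j-1}K\le t<2^jK$ with $j\ge1$, then $\PP(|W'_n|>t)\le\PP(|W_n|\ge2^j)$. This probability vanishes unless $2^j\le2/\theta$, and in that case it is at most $e^{-\psi(2^jK)}\le e^{-\psi(t)}$ by \eqref{eq:tail} and \eqref{eq:psi}. Thus \eqref{eq:dom} holds. We take the system given by Lemma \ref{lem:lift} as the $i$-th block, and obtain $X\in\calM(\nu)$.

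Let $n_i:=2^{i+1}-2$ be the last index of the $i$-th block, and consider the events
\begin{align*}
A_i&:=\big\{|S_{n_i}-S_{n_{i-1}}|\ge(K\sqrt L-2)\sqrt N,\quad V_{n_i}-V_{n_{i-1}}\le4N\big\},\\
B_i&:=\big\{|S_{n_{i-1}}|\le2\sqrt N,\quad V_{n_{i-1}}\le4N\big\}.
\end{align*}
By \eqref{eq:target}, the event $\{\zeta\ne0,\ W_1=\dots=W_N=\theta\}$ has probability at least $1/(4i)$. It is contained in $G$, and on it $|\sum_nW_n'|=K\sqrt{NL}$. By Lemma \ref{lem:lift}, given $W'$ and $G$, the terms of the block are independent, with means $W_n'$ and second moments at most one. The inequalities of Chebyshev and Markov now give $\PP(A_i)\ge1/(8i)$. They also give $\PP(B_i)\ge1/2$, because $\EE S_{n_{i-1}}^2=\EE V_{n_{i-1}}=n_{i-1}\le N$.

The events $A_i$ are independent, so almost surely infinitely many of them occur. The event $B_i$ is independent of $(A_l:l\ge i)$. Splitting according to the last index at which $A_l$ occurs, we find for all large $a\le b$ that
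\[
\PP\Big(\bigcup_{i=a}^b(A_i\cap B_i)\Big)\ge\sum_{i=a}^b\PP(B_i)\,\PP\Big(A_i\setminus\bigcup_{i<l\le b}A_l\Big)\ge\frac12\,\PP\Big(\bigcup_{i=a}^bA_i\Big).
\]
Letting $b\to\infty$ and then $a\to\infty$, we see that $A_i\cap B_i$ occurs infinitely often with probability at least $1/2$. On $A_i\cap B_i$ we have $n_i+V_{n_i}\le10N$. Since $\log\log n_i\le\log i=8L$, on this event
\[
\frac{|S_{n_i}|}{\sqrt{(n_i+V_{n_i})\log\log n_i}}\ge\frac{K\sqrt L-4}{\sqrt{80L}},
\]
and the right-hand side tends to infinity with $i$. Hence $\PP(\Theta(X)=\infty)\ge1/2$. The value of $\Theta(X)$ does not depend on any finite number of blocks. By Kolmogorov's zero--one law, $\Theta(X)=\infty$ almost surely, which finishes the proof of Theorem \ref{thm:lil}.\qed

\end{document}
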